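\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mO}{\mathcal{O}}

\begin{document}

\title[Restriction to compact open subgroups]{Restriction of mod $p$ representations of $p$-adic reductive groups to compact open subgroups}
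\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible admissible mod~$p$ representation of a $p$-adic reductive group. We prove that every endomorphism of $\pi$ commuting with an open subgroup commutes with all unipotent elements, if and only if $\pi$ is neither parabolically induced nor of maximal Gelfand--Kirillov dimension along a simple factor. In particular, a supersingular representation of non-maximal dimension of a quasi-split group is determined up to twist by its restriction to any open subgroup. For $\GL_n(F)$ we deduce, under the same condition on dimensions, that the multiplicities of finite-dimensional representations of $\GL_n(\mO_F)$ determine an irreducible representation up to unramified twists of its inducing datum. We also treat admissible representations of arbitrary length. There is no restriction on $p$ or~$F$ and no genericity assumption.
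\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $F$ be a finite extension of $\bQ_p$, for an arbitrary prime $p$, and let $k$ be an algebraically closed field of characteristic~$p$. Let $G = \bG(F)$ for a connected reductive $F$-group~$\bG$. Write $G^+$ for the subgroup generated by the unipotent radicals of the parabolic subgroups, so that $G^+ = \SL_n(F)$ when $G = \GL_n(F)$. We ask how much of an admissible smooth $k$-representation of $G$ is remembered by a compact open subgroup.

For $\GL_2(\bQ_p)$ and $p \geq 5$, Dotto~\cite{Dotto} found that Iwahori-linear maps between generic supersingular representations are automatically $\SL_2(\bQ_p)$-linear. His proof rests on the explicit description of these representations by Morra~\cite{Morra} and Pa\v{s}k\={u}nas~\cite{PaskunasExt}. Nothing comparable is available for a general group, whose supersingular representations have not been classified. Our first theorem shows that this rigidity nevertheless holds for all groups and all open subgroups, and it determines the exceptions.

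Call an irreducible admissible representation $\pi$ \emph{primitive} if it is not parabolically induced from a proper Levi subgroup. Supersingular representations are primitive, since they coincide with the supercuspidal ones~\cite{AHHV}. If $\bG^{\mathrm{ad}}$ is $F$-simple and isotropic, call $\pi$ \emph{small} if its Gelfand--Kirillov dimension is less than the trivial upper bound $\dim_{\bQ_p} G^+$. Equivalently, its dual is a torsion module over the Iwasawa algebra of a uniform open subgroup of~$G^+$. In general we impose this condition on each isotropic simple factor (Definition~\ref{small}).

\begin{thm}\label{rigidity}
Let $\pi$ be an irreducible admissible $k$-representation of~$G$. The following are equivalent:
\begin{enumerate}
\item $\pi$ is primitive and small.
\item $\End_U(\pi) = \End_{UG^+}(\pi)$ for every open subgroup $U \subset G$.
\end{enumerate}
Assume they hold, and let $\pi'$ be any smooth $k$-representation of~$G$. Then every $U$-linear isomorphism $\pi \to \pi'$ is $UG^+$-linear. If such an isomorphism exists, $\pi'$ is irreducible and $G/G^+$ is abelian (for instance if $\bG$ is quasi-split), then $\pi' \cong \pi \otimes \chi$ for a character $\chi$ of $G/UG^+$.
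\end{thm}

For example, two small supersingular representations of $\SL_n(F)$ are isomorphic as soon as they are isomorphic on some congruence subgroup, however deep.

Smallness is a mild condition. The representations in the $p$-adic Langlands programme are expected to have dimension at most that of the flag variety. If $\bG^{\mathrm{ad}}$ is $F$-simple, it follows from~\cite[Theorem~1.5]{DPS} that all irreducible subquotients of the reduction of an admissible unitary Banach space representation with an infinitesimal character are small. For $\GL_2(F)$ and $p>2$, the same holds for the Hecke eigenspaces attached to absolutely irreducible Galois representations in the mod~$p$ cohomology of Shimura curves. This is work of Sorgdrager and Zhao following~\cite{BHHMS}: see~\cite{Zhao} and the introduction of~\cite{DLLM}.

Our second theorem is a mod~$p$ counterpart of the fact, from the theory of types, that $\GL_n(\mO_F)$ detects inertial classes of complex representations. By transitivity of induction, every irreducible admissible representation has the form $\Ind_P^G \sigma$, where $P = LN$ is a standard parabolic subgroup and $\sigma$ is a primitive irreducible admissible representation of~$L$.

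\begin{thm}\label{inertial}
Let $G = \GL_n(F)$ and $K = \GL_n(\mO_F)$. Let $\pi = \Ind_P^G \sigma$ and $\pi' = \Ind_{P'}^G \sigma'$ be written as above, and assume that $\sigma$ and $\sigma'$ are small. The following are equivalent:
\begin{enumerate}
\item $\dim \Hom_K(V, \pi) = \dim \Hom_K(V, \pi')$ for all finite-dimensional smooth $k$-representations $V$ of~$K$.
\item $\pi|_K \cong \pi'|_K$.
\item $P = P'$ and $\sigma' \cong \sigma \otimes \chi$ for an unramified character $\chi$ of~$L$.
\end{enumerate}
\end{thm}

See Theorem~\ref{classification} for a general group. Representations of global origin are seldom known to be irreducible, or even of finite length, and the next result requires neither property.

\begin{thm}\label{constituents}
Assume that $\bG$ is simply connected, almost $F$-simple and isotropic, and let $U \subset G$ be any compact open subgroup. Let $\pi, \pi'$ be admissible $k$-representations of $G$ such that
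\[
\dim \Hom_U(V, \pi) = \dim \Hom_U(V, \pi')
\]
for all finite-dimensional smooth $k$-representations $V$ of~$U$. If the Gelfand--Kirillov dimension of $\pi$ is less than $\dim_{\bQ_p}G$, then $\pi$ and $\pi'$ have the same supercuspidal subquotients, with the same multiplicities.
\end{thm}

This bears on the locality question for mod~$p$ Hecke eigenspaces, discussed for $\GL_2$ in~\cite{local}. As far as the supersingular $\SL_n(F)$-constituents of an eigenspace of non-maximal dimension are concerned, the question is reduced to the locality of the numbers $\dim \Hom_U(V, \pi)$. Section~\ref{Banach} contains consequences for torsion and Banach space representations.

Two results of~\cite{Dotto} are not generalized here. We do not prove that $\Hom_U(\pi, \pi')$ vanishes for unrelated supersingular $\pi$ and~$\pi'$, and we do not describe the $U$-stable subspaces. For restriction to a Borel subgroup, which is a different problem, see~\cite{PaskunasBorel}.

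All three theorems come from a study of the algebra $A$ of endomorphisms of $\pi$ that commute with some open subgroup. This algebra need not be semisimple, and its $U$-invariants are not known in advance to be finite-dimensional. If $A$ has a nontrivial central idempotent, then $\pi$ is induced from a cocompact subgroup. If not, an argument modelled on Green's indecomposability theorem~\cite{Green} produces a $U$-subrepresentation $\tau$ which is a simple $A$-module. The main step, Theorem~\ref{simple}, says that such a $\tau$ is finite-dimensional or has maximal dimension. For this we show that $\tau$ has finite-dimensional socle over the endomorphisms of one fixed level, which embeds the image of the Iwasawa algebra in a finite power of~$\tau^\vee$. We then show that the Iwasawa algebra acts faithfully, using a criterion proved in Appendix~\ref{appendix}. A helpful analogy is to regard $A$ as a ring of differential operators in characteristic~$p$, and $\tau^\vee$ as a $D$-simple ring in the sense of~\cite{Smith}.

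\subsection{Notation and conventions.}
Representations are smooth and have coefficients in~$k$, except in Section~\ref{Banach}. Let $G$ be a $p$-adic Lie group and $U$ a uniform open subgroup. We write $U_n = U^{p^n}$ and $\Lambda_n = k[[U_n]]$. This is a noetherian local domain~\cite[Chapter~7]{DDMS}. The functor $\pi \mapsto \pi^\vee = \Hom_k(\pi, k)$ is an anti-equivalence between admissible representations of $U$ and finitely generated $\Lambda_0$-modules. Hence admissible representations are artinian as representations of any open subgroup, and their subquotients are admissible.

An admissible representation $\pi$ has \emph{maximal dimension} if $\pi^\vee$ is not a torsion $\Lambda_0$-module. This does not depend on~$U$, and it means that the Gelfand--Kirillov dimension of $\pi$ is $\dim_{\bQ_p} G$. If a $U$-subquotient of $\pi$ has maximal dimension, so does~$\pi$.

As in~\cite{SS}, we write
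\[
\sHom(\pi, \pi') = \bigcup_{U \text{ open}} \Hom_U(\pi, \pi'), \qquad \sEnd(\pi) = \sHom(\pi, \pi).
\]
These are smooth representations of $G$ under conjugation, and we call their elements \emph{smooth maps}. If $I$ is a set of operators on a space~$X$, then $X[I]$ is their common kernel. Simple Lie algebras are non-abelian by convention. An irreducible admissible representation of a reductive group is \emph{supercuspidal} if it is not a subquotient of $\Ind_P^G\sigma$ with $P$ proper and $\sigma$ irreducible admissible.

\section{Mod~$p$ representations.}

\subsection{Preliminaries.}
Two features of characteristic~$p$ will be used repeatedly.
\begin{itemize}
\item[(F1)] A nonzero smooth representation of a pro-$p$ group has a nonzero fixed vector.
\item[(F2)] If $\Delta$ is a finite $p$-group and $C$ is an algebraically closed field of characteristic~$p$, then $H^2(\Delta, C^\times) = 0$, because $C^\times$ is uniquely $p$-divisible.
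\end{itemize}
We will also use the imprimitivity theorem~\cite[1.14 and~2.23]{BZ} in the following form.

\begin{lemma}\label{imprimitivity}
Let $H$ be a closed cocompact subgroup of a $p$-adic Lie group~$G$. Let $\pi$ be a representation of $G$ with a unital $C^\infty(H \backslash G)$-module structure such that $g(\psi v) = (g\psi)(gv)$. Then $\pi \cong \Ind_H^G \sigma$, where $\sigma$ is the fibre of $\pi$ at the identity coset.
\end{lemma}

\begin{lemma}\label{multiplicities}
Let $\pi, \pi'$ be admissible representations of a compact $p$-adic Lie group~$K$. If $\dim \Hom_K(V, \pi) = \dim \Hom_K(V, \pi')$ for all finite-dimensional~$V$, then $\pi \cong \pi'$.
\end{lemma}
\begin{proof}
Let $U$ be a uniform open normal subgroup. By a theorem of Auslander (see~\cite{Bongartz}), a finite-dimensional module $X$ over a finite-dimensional algebra is determined by the numbers $\dim \Hom(V, X)$. So $\pi^{U_n} \cong \pi'^{U_n}$ for all~$n$. Now $\Hom_K(\pi, \pi')$ is the inverse limit of the finite-dimensional spaces $E_n = \Hom_K(\pi^{U_n}, \pi'^{U_n})$, hence its image in $E_0$ equals the image of $E_n$ for large~$n$. So some $f \colon \pi \to \pi'$ is bijective on $U$-invariants. It is injective by~(F1), and then it is bijective on $U_n$-invariants for all~$n$ by equality of dimensions.
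\end{proof}

We say that $G = \bG(F)$ is \emph{of simple type} if $\bG$ is simply connected, almost $F$-simple and isotropic. Then the $\bQ_p$-Lie algebra of $G$ is simple, $G = G^+$, and every proper normal subgroup of $G$ is finite and central~\cite[Section~7.2]{PR}. In particular $G$ is perfect, has no proper subgroup of finite index, and acts trivially on every finite-dimensional smooth representation.

For a general reductive~$\bG$, let $G_1, \ldots, G_r$ be the groups of $F$-points of the isotropic almost $F$-simple factors of the simply connected cover of $\bG^{\mathrm{der}}$. Put $\tilde G = G_1 \times \cdots \times G_r$. The image of $\tilde G$ in $G$ is~$G^+$, and $G$ acts on each $G_i$ by conjugation. Let $Z$ be the centre of~$G$, and let $G_{\mathrm{an}}$ be the image in $G$ of the $F$-points of the anisotropic factors. Then $G_{\mathrm{an}}$ is compact and normal, and $Z \times G_{\mathrm{an}} \times \tilde G \to G$ is an open map with finite cokernel.

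\begin{lemma}\label{factors}
Let $\pi$ be an irreducible admissible representation of~$G$. Then $\ker(\pi)$ contains open subgroups of $Z$ and of~$G_{\mathrm{an}}$. Furthermore, $\pi|_{\tilde G}$ is a finite direct sum of $G$-conjugates of a representation $\rho = \rho_1 \boxtimes \cdots \boxtimes \rho_r$, where $\rho_i$ is an irreducible admissible representation of~$G_i$.
\end{lemma}
\begin{proof}
The centre acts by a smooth character. A characteristic open pro-$p$ subgroup of $G_{\mathrm{an}}$ has a nonzero $G$-stable space of invariants, so it acts trivially. Hence $\pi|_{\tilde G}$ is admissible, and it has an irreducible subrepresentation~$\rho$. The subspace $\rho$ is stable under a subgroup of finite index in~$G$, and $\pi$ is the sum of its translates.

The invariants of $\rho$ under an open pro-$p$ subgroup of $G_2 \times \cdots \times G_r$ form a nonzero admissible $G_1$-representation. Choose an irreducible subrepresentation~$\rho_1$. Since $\End_{G_1}(\rho_1) = k$, evaluation is an isomorphism $\rho_1 \boxtimes \Hom_{G_1}(\rho_1, \rho) \to \rho$. The second factor is irreducible and admissible, so we conclude by induction on~$r$.
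\end{proof}

By the first assertion of the lemma, $\sEnd(\pi)$ is the same whether it is computed for $G$ or for~$\tilde G$.

\begin{defn}\label{small}
The \emph{simple factors} of $\pi$ are the $\rho_i$ and their $G$-conjugates. We say that $\pi$ is \emph{small} if none of them has maximal dimension.
\end{defn}

\subsection{Restriction of induced representations to open subgroups.}
In this section $G$ is reductive.

\begin{lemma}\label{locality}
Let $P = LN$ be a parabolic subgroup and let $\sigma, \sigma'$ be representations of~$L$. Every smooth map $f \colon \Ind_P^G \sigma \to \Ind_P^G \sigma'$ is $C^\infty(P \backslash G)$-linear.
\end{lemma}
\begin{proof}
It suffices to show that $\varphi(g) = 0$ implies $(f\varphi)(g) = 0$. After conjugating $f$ we can assume $g = 1$. Let $Y \subset P \backslash G$ be the support of~$\varphi$. Let $U$ be a uniform open subgroup fixing $f$ and~$\varphi$, and put $N_0 = N \cap U$. For $W \subset Y$ open and closed, define
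\[
\mu(W) = f(1_W \varphi)(1) \in \sigma'.
\]
This is finitely additive, and it is $N_0$-invariant since $N$ acts trivially on~$\sigma'$.

The group $N_0$ has no fixed point in~$Y$. Indeed, if it fixes $Pg$ then $N \subset g^{-1}Pg$ by Zariski density. Then $P \cap g^{-1}Pg = (P \cap g^{-1}Pg)N$ is parabolic by~\cite[Proposition~14.22]{Borel}, which forces $g \in P$. By compactness, for large $n$ none of the finitely many $U_n$-orbits in $Y$ is $N_0$-stable. So $N_0$ permutes them in classes of cardinality divisible by~$p$, and $(f\varphi)(1) = \mu(Y) = 0$.
\end{proof}

\begin{corollary}\label{primitivefactors}
The simple factors of a primitive representation $\pi$ are primitive.
\end{corollary}
\begin{proof}
Assume that $\rho_i$ is induced from a proper parabolic subgroup $P_i \subset G_i$. The group $G$ acts on the set $X$ of $G_i$-conjugates of~$P_i$. This identifies $X$ with $P \backslash G$, where $P$ is a proper parabolic subgroup whose unipotent radical $N$ is the image of that of~$P_i$. Every $G$-conjugate of $\rho_i$ is induced from~$P_i$, so there is an isomorphism $\pi|_{G_i} \cong \Ind_{P_i}^{G_i}\sigma$ for some representation $\sigma$ of the Levi quotient. It makes $\pi$ into a $C^\infty(X)$-module. By Lemma~\ref{locality} this structure depends neither on $\sigma$ nor on the isomorphism, and so it is compatible with the action of~$G$. By Lemma~\ref{imprimitivity}, $\pi$ is induced from a representation of $P$ on the space~$\sigma$, on which $N$ acts trivially.
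\end{proof}

\begin{lemma}\label{cocompact}
Let $G$ be of simple type and let $H$ be a proper closed cocompact subgroup. If $\pi = \Ind_H^G \sigma$ is nonzero and admissible, then either $\pi$ has maximal dimension, or it is parabolically induced from an admissible representation of a proper Levi subgroup.
\end{lemma}
\begin{proof}
If $H$ is discrete, choose a uniform open subgroup $U$ with $U \cap H = 1$. The functions supported on $HU$ form a copy of $C^\infty(U, \sigma)$, so $\pi$ has maximal dimension.

Assume $H$ is not discrete. It is not open either, as it would then have finite index. So its Lie algebra is not an ideal, and its normalizer is a proper algebraic subgroup $\mathbf{H}'$ of $\bG' = \Res_{F/\bQ_p}\bG$, with $H \subset \mathbf{H}'(\bQ_p)$. Suppose that the unipotent radical of $\mathbf{H}'$ is trivial. Then $\bG'/\mathbf{H}'$ is affine. Its regular functions are bounded on the compact $G$-orbit of the base point, so they are constant along the orbit of the base point under any one-parameter unipotent subgroup. Since these subgroups generate~$G$, the base point is fixed by~$G$, a contradiction. So the unipotent radical is nontrivial, and by~\cite[Proposition~3.1]{BT} its normalizer lies in a proper parabolic $\bQ_p$-subgroup of~$\bG'$.

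Hence $H$ is contained in a proper parabolic subgroup $P = LN$ of~$G$, and $\pi = \Ind_P^G \sigma'$ with $\sigma' = \Ind_H^P \sigma$. The $P$-representation $\sigma'$ is admissible because $\pi$ is. Let $P_0 = L_0N_0$ be a compact open subgroup of~$P$, with $L_0 \subset L$ and $N_0 \subset N$. Choose $z$ in the centre of $L$ such that the groups $z^jN_0z^{-j}$ increase to~$N$. Then $z\sigma'^{P_0} \subset \sigma'^{P_0}$, and equality holds by finite-dimensionality. So $N$ fixes~$\sigma'^{P_0}$. Since $P_0$ can be arbitrarily small, $N$ acts trivially on~$\sigma'$.
\end{proof}

\subsection{Simple modules for the smooth endomorphisms.}
Our main result in this section is the following.

\begin{thm}\label{simple}
Let $U$ be a uniform pro-$p$ group with simple Lie algebra. Let $\tau$ be an admissible representation of $U$ which is a simple module over $\sEnd(\tau)$. Then $\tau$ is finite-dimensional or has maximal dimension.
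\end{thm}

Write $A = \sEnd(\tau)$, $A_n = \End_{U_n}(\tau)$ and $M = \tau^\vee$. Let $R_n$ be the image of $\Lambda_n$ in $\End_k(M)$. Transposition identifies $A_n$ with the opposite ring of $\End_{\Lambda_n}(M)$. Since $\tau$ is simple, the only $A$-stable $\Lambda_n$-submodules of $M$ are $0$ and~$M$.

\begin{lemma}\label{density}
We have $\tau[\Ann_A W] = W$ for every finite-dimensional subspace $W \subset \tau$. If $\tau$ is infinite-dimensional, then $U$ acts faithfully on~$A$.
\end{lemma}
\begin{proof}
Let $\phi \in \End_A(\tau)$ and $0 \neq v \in \tau$. Choose $n$ such that $U_n$ fixes $v$ and~$\phi(v)$. For $g \in U_n$ the maps $\phi$ and $g\phi g^{-1}$ are $A$-linear and agree on~$v$, so they are equal. Hence $\phi$ preserves $\tau^{U_n}$ and has an eigenvalue. So $\End_A(\tau) = k$, and the first claim is the Jacobson density theorem.

An element of $U$ acting trivially on $A$ is therefore a scalar on~$\tau$, and the scalar is $1$ by~(F1). So $U$ has the same kernel on $A$ as on~$\tau$. A nontrivial closed normal subgroup of $U$ is open, since $U$ is torsion-free with simple Lie algebra. If the kernel is open, then $\tau$ is finite-dimensional.
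\end{proof}

\begin{pp}\label{socle}
For all large $n$ the socle of $\tau$ as an $A_n$-module is finite-dimensional, and the $\Lambda_n$-module $R_n$ embeds in a finite direct sum of copies of~$M$.
\end{pp}
\begin{proof}
Let $W = \tau^U$. The spaces $\tau[\Ann_{A_n}W]$ form a decreasing sequence of $U$-subrepresentations, whose intersection is $W$ by Lemma~\ref{density}. Since $\tau$ is artinian, for all large $n$ we have
\begin{equation}\label{finitelevel}
\tau[\Ann_{A_n} W] = W.
\end{equation}
Fix such an~$n$. The $A_n$-module $\tau$ is the union of its finite-dimensional submodules $\tau^{U_m}$ for $m \geq n$. For a simple $A_n$-module~$S$, let $\tau(S)$ be the sum of the submodules of $\tau$ isomorphic to~$S$. It is $U_n$-stable, so if it is nonzero it meets $\tau^{U_n}$. Hence only finitely many $\tau(S)$ are nonzero.

The group $U$ normalizes~$A_n$, so it permutes the~$\tau(S)$. Therefore the sum of those $\tau(S)$ which are infinite-dimensional is $U$-stable. If it is nonzero, then by~(F1) it contains a nonzero $w \in W$. The module $A_nw$ then has a simple quotient $S$ with $\tau(S)$ infinite-dimensional, so $\Hom_{A_n}(A_nw, \tau)$ is infinite-dimensional. But evaluation at $w$ embeds this space in $\tau[\Ann_{A_n}W]$, contradicting~\eqref{finitelevel}. This proves the first claim.

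Choose $m_1, \ldots, m_s \in M$ whose restrictions to the socle span its dual. Suppose that $\lambda \in \Lambda_n$ kills all the~$m_i$, and let $\lambda^t$ be the transposed operator on~$\tau$. Then $\lambda^t\tau$ is an $A_n$-submodule on which all the $m_i$ vanish. It meets the socle trivially, so it is zero. Thus $\lambda \mapsto (\lambda m_1, \ldots, \lambda m_s)$ induces an injection $R_n \to M^s$.
\end{proof}

\begin{lemma}\label{prime}
For all large $n$ the ring $R_n$ is prime, and its regular elements act injectively on~$M$.
\end{lemma}
\begin{proof}
Let $\mathfrak{n}_n$ be the largest nilpotent ideal of the noetherian ring~$R_n$. It is normalized by~$U$. Since $R_n = \sum_{g \in U_n} R_{n+1}g$, we see that $\mathfrak{n}_{n+1}R_n$ is a nilpotent ideal of~$R_n$, so $\mathfrak{n}_{n+1} \subset \mathfrak{n}_n$. The $M[\mathfrak{n}_n]$ are therefore an increasing sequence of nonzero $\Lambda_0$-submodules, which must stabilize. Since $M[\mathfrak{n}_n]$ is $A_n$-stable, the limit is $A$-stable, hence equal to~$M$. So $\mathfrak{n}_n = 0$ for all large~$n$. Fix such an~$n$.

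Let $M' \subset M$ be a $\Lambda_n$-submodule with $\Hom_{\Lambda_n}(M', M/M') = 0$. By~(F1) we have $\Hom_{\Lambda_m}(M', M/M') = 0$ for all $m \geq n$. So $M'$ is $A$-stable, and equals $0$ or~$M$. We apply this observation twice.

First, let $I, I'$ be ideals of $R_n$ with $II' = 0$ and $I' \neq 0$. The observation applies to $M' = \bigcup_j M[I^j]$, which contains $I'M \neq 0$. So $M' = M$, and $I$ is nilpotent, hence zero. Thus $R_n$ is prime. Second, by Goldie's theorem the regular elements of $R_n$ form an Ore set, and the observation applies to the submodule of $M$ which is torsion for this set. This submodule is not all of~$M$, since $R_n$ embeds in $M^s$ by Proposition~\ref{socle}. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Assume that $\tau$ is infinite-dimensional. Replacing $U$ by some~$U_m$, we can assume that Proposition~\ref{socle} and Lemma~\ref{prime} hold for all $n \geq 0$. By Lemma~\ref{density} and Proposition~\ref{faithful}, the $\Lambda_0$-module $M$ is faithful. So $\Lambda_0 = R_0$ embeds in~$M^s$, and $M$ is not torsion.
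\end{proof}

\subsection{Groups with simple Lie algebra.}

\begin{thm}\label{trichotomy}
Let $G$ be a $p$-adic Lie group with simple Lie algebra, let $\pi \neq 0$ be an admissible representation of~$G$, and let $A = \sEnd(\pi)$. Assume that no proper nonzero subspace of $\pi$ is stable under both $A$ and~$G$. Then at least one of the following holds:
\begin{enumerate}
\item $\pi$ is induced from a proper closed cocompact subgroup.
\item $\pi$ has maximal dimension.
\item $A$ is finite-dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
Assume first that $A$ has a central idempotent other than $0$ and~$1$. The span of the central idempotents is $C^\infty(X)$ for a profinite set $X$ with more than one point, on which $G$ acts continuously. Let $U$ be any open pro-$p$ subgroup. By~(F1), every nonzero $U$-invariant idempotent is nonzero on~$\pi^U$. So $U$ has at most $\dim \pi^U$ orbits on~$X$, and they are open. The $G$-orbits are therefore open and closed, and each defines a subspace of $\pi$ stable under $A$ and~$G$. Hence there is only one, and $X \cong H \backslash G$ for a proper closed subgroup~$H$. By Lemma~\ref{imprimitivity} we are in case~(1).

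From now on assume that $A$ has no such idempotent, and fix a uniform open subgroup~$U$. By an \emph{$n$-module} we mean a subspace of $\pi$ stable under $A$ and~$U_n$. We write $\Hom_n$ for the maps commuting with $A$ and~$U_n$. Simple $n$-modules exist because $\pi$ is artinian. By Clifford's argument, a simple $n$-module is a finite direct sum of simple $m$-modules for each $m \geq n$.

Let $\pi_m$ be the sum of the simple $m$-modules. These spaces increase with~$m$. If $\theta$ is a simple $n$-module and $g \in G$, then $g\theta$ is simple for $A$ and $gU_ng^{-1}$. For large $m$ the group $U_m$ is subnormal in $gU_ng^{-1}$, so Clifford's argument gives $g\theta \subset \pi_m$. Thus $\bigcup_m \pi_m$ is stable under $A$ and~$G$, and it equals~$\pi$.

We claim that for each $n$ all simple $n$-modules are isomorphic. Fix one of them, say~$\theta$. For $m \geq n$ write $\pi_m = \pi_m' \oplus \pi_m''$, where $\pi_m'$ is the sum of the simple $m$-modules $\eta$ with $\Hom_m(\theta, \eta) \neq 0$, and $\pi_m''$ is the sum of the others. Both summands are $U_n$-stable, and $\pi_m' \subset \pi_{m+1}'$. For a simple $m$-module $\eta$ we have
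\[
\Hom_m(\theta, \eta) = \Hom_{m+1}(\theta, \eta)^{U_m/U_{m+1}},
\]
so (F1) shows that $\pi_m'' \subset \pi_{m+1}''$ as well. Passing to the union we get a decomposition $\pi = \pi' \oplus \pi''$ into $n$-modules. The projection onto $\pi' \neq 0$ is smooth and $A$-linear, so it is a central idempotent of~$A$. Hence $\pi'' = 0$, which proves the claim.

Now let $\tau$ be a simple $0$-module and let $n \geq 0$. By the claim, $\tau \cong \theta^{\oplus e}$ as an $n$-module. The division algebra $\End_n(\theta)$ acts on the nonzero finite-dimensional space $\theta^{U_n}$, so it equals~$k$. Likewise $\End_0(\tau) = k$. Hence $U/U_n$ acts on $\End_n(\tau) = M_e(k)$ with invariants~$k$. This action is given by a homomorphism to $\PGL_e(k)$, which lifts to $\GL_e(k)$ by~(F2). By~(F1) there are a fixed vector and a fixed linear form, and so there is an invariant matrix of rank one. Therefore $e = 1$.

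So $\tau$ is a simple $n$-module for all~$n$. If $0 \neq v \in \tau$ is fixed by~$U_n$, then $Av$ is an $n$-module, hence $Av = \tau$. Thus $\tau$ is simple over~$A$, and a fortiori over $\sEnd(\tau)$. We apply Theorem~\ref{simple}. If $\tau$ has maximal dimension we are in case~(2). Otherwise $\tau$ is finite-dimensional. Since $\pi$ is a sum of copies of $\tau$ as an $A$-module, $A$ embeds in $\End_k(\tau)$, and we are in case~(3).
\end{proof}

\begin{corollary}\label{simpletype}
In Theorem~\ref{trichotomy}, assume that $G$ is of simple type and that $\pi$ does not have maximal dimension. Then either $\pi$ is parabolically induced from an admissible representation of a proper Levi subgroup, or $\sEnd(\pi) = \End_G(\pi)$.
\end{corollary}
\begin{proof}
In case~(1) apply Lemma~\ref{cocompact}. In case~(3), $G$ acts trivially on~$A$.
\end{proof}

\subsection{Proof of Theorem~\ref{rigidity}.}
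Since $\End_{G^+}(\pi)$ is finite-dimensional by Lemma~\ref{factors}, and $\tilde G$ acts trivially on finite-dimensional representations, condition~(2) holds if and only if $\sEnd(\pi)$ is finite-dimensional.

Assume that (1) fails. If $\pi = \Ind_P^G \sigma$ with $P$ proper, then $\sEnd(\pi)$ contains $C^\infty(P \backslash G)$. If a simple factor $\rho_i$ has maximal dimension, let $\Lambda$ be the Iwasawa algebra of a uniform open subgroup of~$G_i$. There are a nonzero $\Lambda$-linear map $\rho_i^\vee \to \Lambda$ and an injection $\Lambda \to \rho_i^\vee$. Inserting right multiplications between them gives a linear embedding of $\Lambda$ in $\sEnd(\rho_i)$, hence in $\sEnd(\pi)$. In both cases (2) fails.

Assume that (1) holds, and let $\rho = \rho_1 \boxtimes \cdots \boxtimes \rho_r$ be as in Lemma~\ref{factors}. By Corollaries~\ref{primitivefactors} and~\ref{simpletype} we have $\sEnd(\rho_i) = k$ for all~$i$. Write $\rho = \rho_1 \boxtimes \rho_{>1}$ and let $a \in \sEnd(\rho)$. For $w \in \rho_{>1}$ and $\ell \in \rho_{>1}^\vee$, the map $v \mapsto (1 \otimes \ell)a(v \otimes w)$ is a smooth endomorphism of~$\rho_1$, hence a scalar. So $a = 1 \otimes b$ with $b \in \sEnd(\rho_{>1})$, and by induction $\sEnd(\rho) = k$.

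It remains to show that $\sHom(\rho, \rho^g)$ is finite-dimensional for $g \in G$. For irreducible $\tilde G$-representations, write $\eta \preceq \eta'$ if $\sHom(\eta, \eta') \neq 0$. In this case the images of the smooth maps span~$\eta'$. So every nonzero smooth map out of $\eta'$ has nonzero composition with some smooth map $\eta \to \eta'$, and $\preceq$ is transitive. Some power of $g$ fixes~$\rho$, hence $\rho \preceq \rho^g$ implies
\[
\rho^g \preceq \rho^{g^2} \preceq \cdots \preceq \rho.
\]
We obtain smooth maps $f \colon \rho \to \rho^g$ and $f' \colon \rho^g \to \rho$ with $f'f \neq 0$. Both $f'f$ and $ff'$ are then nonzero scalars. So $f$ is an isomorphism and $\sHom(\rho, \rho^g)$ is a line. This proves~(2).

Finally, let $f \colon \pi \to \pi'$ be a $U$-linear isomorphism. Then $\sHom(\pi, \pi') = f \circ \sEnd(\pi)$ is finite-dimensional, so $G^+$ acts trivially on it, and $f$ is $UG^+$-linear. If $G/G^+$ is abelian, then $G/UG^+$ has an eigenvector in $\Hom_{UG^+}(\pi, \pi')$. This is a nonzero $G$-linear map $\pi \otimes \chi \to \pi'$, which is an isomorphism if $\pi'$ is irreducible. \qed

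\subsection{Proof of Theorem~\ref{inertial}.}
We first treat an arbitrary reductive group.

\begin{thm}\label{classification}
Let $P = LN$ and $P' = L'N'$ be standard parabolic subgroups of~$G$. Let $\sigma, \sigma'$ be primitive and small irreducible admissible representations of $L, L'$, and put $\pi = \Ind_P^G \sigma$ and $\pi' = \Ind_{P'}^G \sigma'$.
\begin{enumerate}
\item We have $\pi|_U \cong \pi'|_U$ for some open subgroup $U$ if and only if $P = P'$ and $\sigma|_{L^+} \cong \sigma'|_{L^+}$.
\item Let $K$ be a compact open subgroup with $G = PK$, and let $K_L$ be the image of $P \cap K$ in~$L$. Then $\pi|_K \cong \pi'|_K$ if and only if $P = P'$ and $\sigma|_{K_LL^+} \cong \sigma'|_{K_LL^+}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $f \colon \pi \to \pi'$ be a $U$-linear isomorphism. Through~$f$, the algebra $C^\infty(P' \backslash G)$ acts on $\pi$ by smooth maps. By Lemma~\ref{locality} these maps act on the fibre of $\pi$ at the identity coset. We obtain a $(P \cap U)$-equivariant unital homomorphism
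\[
C^\infty(P' \backslash G) \to \sEnd(\sigma).
\]
The target is finite-dimensional by Theorem~\ref{rigidity} for~$L$. So the kernel is the ideal of a nonempty finite $(P \cap U)$-stable subset of $P' \backslash G$. An open subgroup of $P$ therefore fixes a point of $P' \backslash G$, and by Zariski density $P$ is contained in a conjugate of~$P'$. By symmetry $P$ and $P'$ are conjugate, hence equal.

By Lemma~\ref{locality} again, $f$ induces a $(P \cap U)$-linear isomorphism $\sigma \to \sigma'$ on fibres. It is $L^+$-linear by Theorem~\ref{rigidity}. This proves the ``only if'' direction of both parts.

The converse in~(2) follows from $\pi|_K = \Ind_{P \cap K}^K \sigma$. For the converse in~(1), an $L^+$-linear isomorphism $\sigma \to \sigma'$ is linear for the normal subgroup $L^1 = (\ker \sigma \cap \ker \sigma')L^+$, which is open by Lemma~\ref{factors}. Since $L^1N$ is open and normal in~$P$, and $P \backslash G$ is compact, there is a compact open subgroup $U$ with $P \cap gUg^{-1} \subset L^1N$ for all $g \in G$. The Mackey decomposition then gives $\pi|_U \cong \pi'|_U$.
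\end{proof}

Now let $G = \GL_n(F)$ and $K = \GL_n(\mO_F)$. Conditions (1) and~(2) of Theorem~\ref{inertial} are equivalent by Lemma~\ref{multiplicities}. The group $L/L^+$ is abelian, and the characters of $L/K_LL^+$ are the unramified characters of~$L$. So (2) and~(3) are equivalent by Theorem~\ref{classification}(2) and the last assertion of Theorem~\ref{rigidity}. \qed

\subsection{Proof of Theorem~\ref{constituents}.}
An admissible representation is artinian, so it has an increasing composition series indexed by an ordinal and continuous at limit ordinals. Multiplicities, finite or infinite, are counted in any such series; they do not depend on it, by the Jordan--H\"older theorem. Parabolic induction is exact and commutes with increasing unions. So if $P$ is proper and $\sigma$ is any admissible representation of its Levi quotient, then $\Ind_P^G\sigma$ has no supercuspidal subquotient.

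By Lemma~\ref{multiplicities} there is a $U$-linear isomorphism $f \colon \pi \to \pi'$. Hence $\Pi = \pi \oplus \pi'$ does not have maximal dimension. The algebra $A = \sEnd(\Pi)$ contains $f$, $f^{-1}$ and the two projections. Choose an increasing composition series of $\Pi$ for the joint action of $A$ and~$G$. Each graded piece has the form $\Theta = \theta \oplus \theta'$, where $\theta$ and $\theta'$ are the graded pieces of the induced filtrations on $\pi$ and~$\pi'$, and $f$ induces a bijection $\theta \to \theta'$.

Since $A$ acts on $\Theta$ by smooth maps, Corollary~\ref{simpletype} applies to~$\Theta$. If $\Theta$ is parabolically induced, then neither $\theta$ nor $\theta'$ has a supercuspidal subquotient. Otherwise $\sEnd(\Theta) = \End_G(\Theta)$, and $f \colon \theta \to \theta'$ is a $G$-linear isomorphism. Summing over the graded pieces proves the theorem. \qed

\begin{rk}
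The assumption on the dimension cannot be removed, even for $\SL_2(\bQ_p)$. Let $p \geq 5$ and let $\rho$ be a supersingular representation of $\GL_2(\bQ_p)$ on which $p$ acts trivially. By~\cite[Corollary~9.11]{BP} and the block decomposition in~\cite{PaskunasImage}, $\rho$ embeds in an admissible representation $\Omega_\rho$ with a central character, which is injective for $\SL_2(\bZ_p)$ and has no irreducible subquotient other than~$\rho$. On a uniform open subgroup $U$ of $\SL_2(\bZ_p)$, each $\Omega_\rho$ is a finite sum of copies of $C^\infty(U)$. So suitable multiples of any two of them are $U$-isomorphic.
\end{rk}

\section{Torsion and Banach space representations.}\label{Banach}
Let $G$ be reductive. Let $E/\bQ_p$ be a finite extension with ring of integers~$\mO$, uniformizer~$\varpi$ and residue field $k_E \subset k$. Fix an admissible $k_E$-representation $\pi$ of $G$ such that $\pi \otimes_{k_E} k$ is irreducible, primitive and small. Let $\mathcal{C}$ be the category of smooth $\mO[G]$-modules of finite length all of whose Jordan--H\"older factors are isomorphic to~$\pi$.

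\begin{thm}
Let $U$ be an open subgroup of~$G$.
\begin{enumerate}
\item If $X, Y \in \mathcal{C}$, then $\Hom_{\mO[U]}(X, Y) = \Hom_{\mO[UG^+]}(X, Y)$. An exact sequence in $\mathcal{C}$ that splits over $U$ also splits over $UG^+$.
\item Let $\Pi_1, \Pi_2$ be unitary $E$-Banach space representations of $G$ with open bounded $G$-stable lattices $\Theta_i$ such that $\Theta_i/\varpi \in \mathcal{C}$. Then every continuous $U$-linear map $\Pi_1 \to \Pi_2$ is $UG^+$-linear.
\end{enumerate}
\end{thm}
\begin{proof}
The functor of smooth $\mO$-linear maps is left exact in each variable. So $\sHom(X, Y)$ has a finite $G$-stable filtration whose graded pieces embed in $\sEnd(\pi) \subset \sEnd(\pi \otimes_{k_E} k)$. By Theorem~\ref{rigidity}, $G^+$ acts trivially on these pieces, so it acts on $\sHom(X, Y)$ through a nilpotent group. Since $G^+$ is perfect, it acts trivially. This proves the first claim of~(1), and the second follows by applying it to a section.

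For~(2) we pass to the limit as in~\cite{Dotto}. Scale the map so that it sends $\Theta_1$ into~$\Theta_2$. Its reduction modulo $\varpi^n$ is $G^+$-linear for all $n$ by~(1), and $\Theta_2$ is $\varpi$-adically separated.
\end{proof}

\appendix

\section{A faithfulness criterion for Iwasawa modules.}\label{appendix}
In this appendix we prove the criterion used for Theorem~\ref{simple}. It is independent of Section~2, apart from~(F2). The method is the classical one of controlling the ideals of a crossed product by its inner automorphisms, for which see~\cite{Passman}. For control theorems in Iwasawa algebras, see~\cite{Ardakov}.

\begin{pp}\label{faithful}
Let $U$ be a uniform pro-$p$ group with simple Lie algebra, and let $M \neq 0$ be a finitely generated $\Lambda_0$-module. Assume that:
\begin{enumerate}
\item for all $n \geq 0$ the image $R_n$ of $\Lambda_n$ in $\End_k(M)$ is prime, and its regular elements act injectively on~$M$;
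\item $U$ acts faithfully, by conjugation, on $\bigcup_n \End_{\Lambda_n}(M)$.
\end{enumerate}
Then $J = \Ann_{\Lambda_0}(M)$ is zero.
\end{pp}

By Goldie's theorem, $R_n$ has a simple artinian ring of fractions~$Q_n$, on which $U$ acts by conjugation. Let $H_n$ be the group of elements of $U$ acting on $Q_n$ by inner automorphisms. It is a normal subgroup containing~$U_n$.

\begin{lemma}\label{inner}
The ideal $J$ maps to zero in $k[U/H_n]$, and the commutators of elements of $H_n$ act trivially on $\End_{\Lambda_n}(M)$.
\end{lemma}
\begin{proof}
Write $Q = Q_n$ and $\Delta = U/U_n$, and let $S$ be the set of regular elements of~$R_n$. The ring $\Gamma = \Lambda_0/(J \cap \Lambda_n)\Lambda_0$ is a crossed product $R_n * \Delta$. Since $S$ is $U$-stable, it is an Ore set of regular elements in~$\Gamma$, and $T = S^{-1}\Gamma$ is a crossed product $Q * \Delta$. Let $\bar J$ be the image of $J$ in~$\Gamma$. As $\Gamma$ is noetherian, $I = S^{-1}\bar J$ is a two-sided ideal of $T$~\cite[Proposition~2.1.16]{MR}. The ring $T/I = S^{-1}R_0$ acts on~$S^{-1}M$.

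The module $M$ has no $S$-torsion, so neither has~$R_0$. Hence $M \subset S^{-1}M$ and $R_0 \subset T/I$. In particular $J$ is the preimage of $I$ in~$\Lambda_0$. Every nonzero left ideal of $T/I$ meets the prime ring~$R_0$, so $T/I$ has no nonzero nilpotent ideal.

As a $Q$-bimodule, $T = \bigoplus_{g \in \Delta} Qg$ is a direct sum of simple bimodules, and $Qg \cong Qg'$ only if $gH_n = g'H_n$. So every sub-bimodule of $T$ is graded by $U/H_n$. This applies to~$I$, and therefore $J = (J \cap k[[H_n]])\Lambda_0$. The proper ideal $J \cap k[[H_n]]$ of the local ring $k[[H_n]]$ lies in the augmentation ideal. This proves the first claim.

Let $C$ be the centre of~$Q$, a field of characteristic~$p$. For $h \in H_n$ choose $q_h \in Q^\times$ such that $c_h = q_h^{-1}h \in T$ centralizes~$Q$. The centralizer of $Q$ in $T$ is
\[
B = \bigoplus_{h \in H_n/U_n} Cc_h,
\]
a twisted group algebra over~$C$. By~(F2), over an algebraic closure of $C$ it becomes the group algebra of a finite $p$-group, whose augmentation ideal is nilpotent. So the ideal $\mathfrak{b} \subset B$ generated by all $xy - yx$ is nilpotent. It commutes with $Q$ and is normalized by~$U$, hence $\mathfrak{b}T = T\mathfrak{b}$ is a nilpotent ideal of~$T$. It follows that $\mathfrak{b} \subset I$, and so the $c_h$ commute with each other on~$S^{-1}M$.

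Finally, $\End_{\Lambda_n}(M)$ embeds $U$-equivariantly in $\End_Q(S^{-1}M)$. On the latter ring, conjugation by $h \in H_n$ coincides with conjugation by~$c_h$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{faithful}]
We claim that for every $j$ there is an $n$ with $H_n \subset U_j$. If not, choose $h_n \in H_n \setminus U_j$ for all~$n$, and let $h \notin U_j$ be the limit of a subsequence. Let $g \in U$ and $m \geq 0$. By Lemma~\ref{inner}, the commutator $[h_n, gh_ng^{-1}]$ acts trivially on $\End_{\Lambda_m}(M)$ for all $n \geq m$. The action on this ring factors through $U/U_m$, so $[h, ghg^{-1}]$ acts trivially as well. By assumption~(2), $h$ commutes with all its conjugates. They therefore generate a nontrivial closed abelian normal subgroup of~$U$. This is impossible, since $U$ is torsion-free with simple Lie algebra.

By the claim and Lemma~\ref{inner}, $J$ maps to zero in $k[U/U_j]$ for all~$j$. Hence $J = 0$.
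\end{proof}

\end{document}
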